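# Optimal Eigenvalue Shrinkage of Sample Covariance Matrices Under Bhattacharyya and Rényi Losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines the asymptotically optimal eigenvalue shrinkage of a sample covariance matrix (SCM) when the error is measured by the Bhattacharyya distance, or by any Rényi divergence of order $\alpha\in(0,1)$. The population spectrum is arbitrary within a compact subset of $(0,\infty)$. The dimension is proportional to the sample size and may exceed it. These losses couple all the eigenvalues of the estimator, so the optimum is not an explicit function of the overlaps between sample and population eigenvectors. We first derive a closed system of equations for the eigenvalues of an arbitrary shrinkage estimator relative to the true covariance. At the optimum the main equation becomes linear, and we solve it in closed form. The solution interpolates between the formulas of Stein and of Ledoit and Péché. In the undersampled regime it changes form at an explicit critical order. We also compute the minimal loss and give an estimator that attains it almost surely.

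**Index Terms.** Covariance estimation, nonlinear shrinkage, Bhattacharyya distance, Rényi divergence, random matrix theory.

## I. Introduction

Many detection and classification methods replace an unknown covariance matrix with an estimate. A natural measure of the resulting error is how easily the fitted Gaussian law can be told apart from the true one. This is quantified by the Bhattacharyya distance and, more generally, by the Rényi divergences that appear in Chernoff's bound [1]. The same quantities, called log-determinant divergences, are widely used as tractable substitutes for the Riemannian distance between positive definite matrices [2], [3].

When no structure is known, the standard approach keeps the eigenvectors of the SCM and modifies its eigenvalues [4]. Ledoit and Péché [5] found the optimal modification for the Frobenius loss when the dimension and the sample size grow at the same rate. Ledoit and Wolf turned it into a consistent procedure [6]. They then treated Stein's loss [7] and a list of further losses, including the log-Euclidean distance [8]. Other noise models were studied in [9]. Recent contributions concern higher-order shrinkage [10] and the fluctuations of the Frobenius loss [11].

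In this line of work, the best $i$th eigenvalue is an explicit function of quadratic forms $\mathbf u_i^Hf(\mathbf R)\mathbf u_i$, where $\mathbf R$ is the true covariance and $\mathbf u_i$ is a sample eigenvector. The Bhattacharyya distance allows no such reduction. It contains the log-determinant of the sum of two matrices that are dependent and do not commute, so its minimization couples all the eigenvalues.

Two earlier works address this loss. Donoho, Gavish and Johnstone [12] found the optimal shrinker, under the name of Matusita affinity, when $\mathbf R$ is a finite-rank perturbation of the identity. The problem then splits into blocks of bounded size. For general $\mathbf R$, Tiomoko *et al.* [13] minimized an estimate of the Bhattacharyya, Rényi or Riemannian loss. That estimate is consistent for candidates independent of the data, which does not imply that its minimizer is optimal. To our knowledge, the optimal shrinker for a general spectrum has remained unknown.

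This paper solves that problem. Theorem 1 characterizes the limiting eigenvalue distribution of a general shrinkage estimator relative to $\mathbf R$. Theorem 2, the main result, gives the optimal shrinker and its loss for every order $\alpha\in(0,1)$. The benchmark is an oracle that knows $\mathbf R$ and tunes the eigenvalues to the realized sample. Theorem 3 gives an estimator that matches this oracle. We also obtain the optimal shrinker for the Chernoff information, and an equation, though not a closed form, for the Riemannian distance.

Our main tool is the Stein–Haff identity [4], [14], written with Voiculescu's derivations [15]. Related identities for mixed traces appear in the two-matrix model [16]. The linear equation is solved by Carleman's method [17]. Diagonal entries in the sample eigenbasis are controlled through products of two resolvents, an idea used for Wigner matrices in [18].

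## II. Statistical Model and Loss Functions

We collect $N$ observations of dimension $M$ in a matrix $\mathbf Y$ and write the SCM as
$$\hat{\mathbf R}=\frac1N\mathbf Y\mathbf Y^H=\sum_{i=1}^M\lambda_i\mathbf u_i\mathbf u_i^H .$$
The following assumptions hold throughout.

**(As1)** $\mathbf Y=\mathbf R^{1/2}\mathbf X$, where $\mathbf X$ is the $M\times N$ corner of an infinite array of i.i.d. real or complex variables with zero mean, unit variance and finite fourth moment.

**(As2)** $\mathbf R$ is deterministic and Hermitian. Its eigenvalues lie in a fixed interval $[\gamma_-,\gamma_+]\subset(0,\infty)$, and their empirical distribution converges weakly to a law $\mu$.

**(As3)** $M/N\to c\in(0,\infty)$, with $c\ne1$.

No regularity of $\mu$ is required. We call $c<1$ the oversampled regime and $c>1$ the undersampled regime.

Let $\mathcal D_M$ be the algebra of matrices $\sum_ia_i\mathbf u_i\mathbf u_i^H$ in which $a_i$ takes a common value on the kernel of $\hat{\mathbf R}$. It contains every rotation-equivariant estimator built from the SCM. For $\mathbf A>0$ and $\alpha\in(0,1)$, define
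$$d_\alpha(\mathbf A)=\frac1M\operatorname{tr}\ell_\alpha\big(\mathbf A^{1/2}\mathbf R^{-1}\mathbf A^{1/2}\big),\qquad \ell_\alpha(x)=\frac{\log(1-\alpha+\alpha x)-\alpha\log x}{\alpha(1-\alpha)} .$$
If $p_{\mathbf A}$ is the centered circular Gaussian density with covariance $\mathbf A$, then
$$\alpha(1-\alpha)\,d_\alpha(\mathbf A)=-\frac1M\log\int p_{\mathbf R}^{\alpha}\,p_{\mathbf A}^{1-\alpha}.$$
For real Gaussian densities the right-hand side is half as large. Thus $d_\alpha$ is proportional to the Rényi divergence of order $\alpha$, and $d_{1/2}$ to the Bhattacharyya distance. The limits $\alpha\to0$ and $\alpha\to1$ are Stein's loss and the inverse Stein loss.

For a probability measure $\nu$ on $(0,1)$, we also set $\ell_\nu=\int\ell_\alpha\,d\nu$ and $d_\nu=\int d_\alpha\,d\nu$. The *oracle* $\mathbf A_\nu^{\rm or}$ is the minimizer of $d_\nu$ over the positive definite elements of $\mathcal D_M$. It exists and is unique (Appendix C). When $\nu$ is a point mass at $\alpha$, we use the subscript $\alpha$.

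## III. Asymptotic Behavior of Shrinkage Estimators

### A. The sample spectrum

We recall some facts from [19], [20], in the parametrization of [21]. Almost surely, the eigenvalue distribution of $\hat{\mathbf R}$ converges to
$$dF=(1-1/c)_+\,\delta_0+\rho(\lambda)\,d\lambda ,$$
where $\rho$ is continuous with compact support in $(0,\infty)$. Put
$$m(z)=\int\frac{dF(\lambda)}{\lambda-z},\qquad \zeta(\omega)=\omega\Big(1-c\int\frac{\gamma\,d\mu(\gamma)}{\gamma-\omega}\Big).$$
For $z\in\mathbb C^+$, the equation $\zeta(\omega)=z$ has exactly one solution $\omega(z)$ in $\mathbb C^+$, and
$$m(z)=\frac{\omega}{z}\int\frac{d\mu(\gamma)}{\gamma-\omega},\qquad \frac z\omega=1-c-czm(z)=1-c\int\frac{\lambda\,dF(\lambda)}{\lambda-z}.\tag{1}$$
Both $m$ and $\omega$ extend continuously to $\mathbb R\setminus\{0\}$.

Let $\mathcal B=\{\lambda:\rho(\lambda)>0\}$. By the Bai–Yin theorem [22, Th. 5.11], the extreme nonzero eigenvalues of $\mathbf X\mathbf X^H/N$ converge almost surely to $(1\pm\sqrt c)^2$. The nonzero $\lambda_i$ therefore stay in a compact subset of $(0,\infty)$, and
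$$\frac1M\sum_if(\lambda_i)\to\int f\,dF\quad\text{for all bounded Borel $f$ that are continuous on }\mathcal B.\tag{2}$$

We use the Hilbert transform
$$\mathcal H[f](\lambda)=\mathrm{p.v.}\!\int\frac{f(x)\,dF(x)}{\lambda-x},\qquad\lambda>0,$$
which includes the atom of $F$ when there is one. It is bounded from $L^2(F)$ to $L^2(\rho\,d\lambda)$, and $m=-\mathcal H[1]+\mathrm j\pi\rho$ on $(0,\infty)$.

The undersampled regime requires some more notation. The function
$$Z(u)=\zeta(-u)=c\int\frac{\gamma u}{\gamma+u}\,d\mu(\gamma)-u$$
is strictly concave on $[0,\infty)$. Let $\lambda_*$ be its maximum, attained at $u_*$. If $c<1$, then $\lambda_*=0$. If $c>1$, then $\lambda_*>0$, and for $y\in(0,\lambda_*]$ the equation $Z=y$ has roots $v(y)\le u_*\le u(y)$. Writing $u=u(y)$ and $v=v(y)$, we set
$$A(y)=\frac{\displaystyle\int\frac{v\,d\mu(\gamma)}{(\gamma+u)(\gamma+v)}}{\displaystyle\int\frac{d\mu(\gamma)}{\gamma+u}},\qquad\alpha_*=A(\lambda_*)\in(0,1).\tag{3}$$
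For arbitrary $u,v>0$, let $\Delta=c\int\gamma^2(\gamma+u)^{-1}(\gamma+v)^{-1}d\mu-1$. Direct calculation gives
$$Z(u)-Z(v)=(u-v)\Delta,\qquad cuv\int\frac{\gamma\,d\mu(\gamma)}{(\gamma+u)(\gamma+v)}=Z(u)-u\Delta ,\tag{4}$$
and $\Delta=Z'(u)$ when $u=v$.

**Lemma 1.**

1. *A point $\lambda>0$ belongs to $\mathcal B$ if and only if $\zeta(\omega)=\lambda$ has a solution in $\mathbb C^+$. That solution is $\omega(\lambda)$. It satisfies $\zeta'(\omega)\ne0$ and*
$$1-c+2c\lambda\mathcal H[1](\lambda)=c|\omega|^2\int\frac{d\mu(\gamma)}{|\gamma-\omega|^2}>0.\tag{5}$$
2. *If $\lambda>\lambda_*$ and $\lambda\notin\mathcal B$, then $\omega(\lambda)>0$.*
3. *Let $c>1$. Then $\omega(y)=-u(y)$ on $(0,\lambda_*]$. The set $\mathcal B$ contains an interval $(\lambda_*,\lambda_*+\epsilon)$ on which $\omega$ is $\frac12$-Hölder. The function $A$ is continuous and strictly increasing, with $A(0^+)=0$.*

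*Proof:* See Appendix A. ∎

### B. The joint limit of $\mathbf R$ and $\hat{\mathbf R}$

Let $(\mathcal M,\tau)$ be the tracial von Neumann algebra generated by two free elements: $r$, with law $\mu$, and $w$, with the Marchenko–Pastur law of ratio $c$. Put $s=r^{1/2}wr^{1/2}$ and $\|b\|_2^2=\tau(b^*b)$. For matrices, $\|\cdot\|_2$ is defined in the same way from $M^{-1}\operatorname{tr}$.

By a *polynomial* we mean a sum of words in $s$ and continuous functions of $r$. Its degree is its degree in $s$. With probability one,
$$\frac1M\operatorname{tr}W(\mathbf R,\hat{\mathbf R})\to\tau(W)\quad\text{for every polynomial }W.\tag{6}$$
For bounded entries, this follows from the almost sure asymptotic freeness of Wigner and deterministic matrices [23, Th. 5.4.5], with $\mathbf X$ viewed as a block of a Wigner matrix. In general we truncate and center the entries. By the Bai–Yin theorem, the discarded part of $\mathbf X/\sqrt N$ has arbitrarily small limiting norm.

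Let $E$ be the conditional expectation onto the functions of $s$. We regard $E(b)$ as an element of $L^2(F)$, so that $\tau(\varphi(s)b)=\int\varphi\,E(b)\,dF$.

Let $\partial$ be the derivation with $\partial s=1\otimes1$ and $\partial f(r)=0$. We write $\partial W=\sum W'\otimes W''$. For a word, the sum runs over all decompositions $W=W'sW''$. For an inverse, $\partial(P^{-1})=-\sum P^{-1}P'\otimes P''P^{-1}$.

**Lemma 2.** *Let $W$ be a product of polynomials and resolvents of self-adjoint polynomials. Then*
$$\tau(r^{-1}sW)=\tau(W)+c\sum\tau(sW')\tau(W''),\tag{7}$$
$$\tau([r^{-1},s]W)=c\sum\big(\tau(W's)\tau(W'')-\tau(W')\tau(sW'')\big).\tag{8}$$

*Proof:* The limit (6) does not depend on the law of the entries, so take them circular Gaussian. We apply $\mathbb E[(\mathbf R^{-1}\mathbf Y)_{in}f]=\mathbb E[\partial f/\partial\bar Y_{in}]$ to $f=(\mathbf Y^HW)_{ni}$ and sum over $i,n$. For a polynomial $W$ this gives
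$$\mathbb E\operatorname{tr}(\mathbf R^{-1}\hat{\mathbf R}W)=\mathbb E\operatorname{tr}W+\frac1N\sum\mathbb E\big[\operatorname{tr}(\hat{\mathbf R}W')\operatorname{tr}W''\big].$$
All moments of $\|\hat{\mathbf R}\|$ are bounded, so dividing by $M$ yields (7). Resolvents are covered by their Neumann series at large spectral parameters, followed by analytic continuation.

Applying (7) to $W^*$ and conjugating gives $\tau(sr^{-1}W)=\tau(W)+c\sum\tau(W')\tau(sW'')$. Subtracting this from (7) proves (8). ∎

Put $K_z=(s-z)^{-1}$ and $L_z=(\omega/z)(r-\omega)^{-1}$, and let $B$ be as in Lemma 2. Since $1-c\tau(sK_z)=z/\omega$, equation (7) with $W=K_zB$ reads
$$\tau(K_zB\,r^{-1}L_z^{-1})=\tau(Br^{-1})-c\sum\tau(sK_zB')\tau(B'').$$
Replacing $B$ with $BrL_z$, we obtain
$$\tau(K_zB)=\tau(BL_z)-c\sum\tau(sK_zB')\,\tau(B''rL_z).\tag{9}$$
The case $B=f(r)$ is the familiar deterministic equivalent $\tau(K_zf(r))=\tau(L_zf(r))$.

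### C. A closed system of equations

A *shrinker* is a Borel function $g$ on $[0,\infty)$ with values in a compact subset of $(0,\infty)$. For $t\geq 0$, define
$$T_g=g(s)^{1/2}r^{-1}g(s)^{1/2},\qquad k_t=E\big((1+tT_g)^{-1}\big),\qquad U_t(z)=1+ct\int\frac{g\,k_t\,dF}{\lambda-z}.$$

**Theorem 1.** *Let $g$ be a shrinker and $t>0$.*

*(a) Almost everywhere on $\mathcal B$,*
$$\lambda(1-k_t)\big(1-ct\,\mathcal H[gk_t]\big)=t\,g\,k_t\big(1-c+c\lambda\,\mathcal H[1+k_t]\big).\tag{10}$$

*(b) Let $c>1$. Suppose that $U_t(y)=0$ at some $y\in(0,\lambda_*)$ and that $\kappa=c\int k_t\,(y-\lambda)^{-1}dF$ is positive. Then $\kappa=1/v(y)$.*

*(c) Together with $k_0=1$, these relations determine all Taylor coefficients of $k_t$ at $t=0$, and hence the law of $T_g$. If $g$ is continuous on $\mathcal B$, the eigenvalue distribution of $\mathbf R^{-1}g(\hat{\mathbf R})$ converges to this law almost surely.*

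*Proof:* For a shrinker $G$, put $Q=(r^{-1}+G(s))^{-1}$ and $q=E(Q)$. We first derive two identities when $G$ is an ordinary polynomial that is positive on $[0,\|s\|]$.

*(a)* Take $W=\varphi(s)Q$ in (7), where $\varphi$ is a polynomial with $\varphi(0)=0$. The relation $Qr^{-1}=1-QG(s)$ removes $r$ from the left-hand side, and we get
$$\begin{aligned}\int\lambda\varphi\,(1-Gq)\,dF=\int\varphi q\,dF&+c\iint\lambda\,\frac{\varphi(\lambda)-\varphi(x)}{\lambda-x}\,q(x)\,dF(\lambda)\,dF(x)\\&-c\iint\lambda\varphi(\lambda)q(\lambda)\,\frac{G(\lambda)-G(x)}{\lambda-x}\,q(x)\,dF(\lambda)\,dF(x).\end{aligned}$$
Truncated Hilbert transforms converge in $L^2$, so the two double integrals equal, respectively,
$$\int\varphi\big(\lambda\mathcal H[q]+q(\lambda\mathcal H[1]-1)\big)\rho\,d\lambda,\qquad\int\lambda\varphi q\big(G\mathcal H[q]-\mathcal H[Gq]\big)\rho\,d\lambda .$$
The allowed $\varphi$ are dense in the continuous functions on $\overline{\mathcal B}$. Therefore
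$$\lambda(1-Gq)(1-c\mathcal H[q])=q\big(1-c+c\lambda\mathcal H[1+Gq]\big)\quad\text{a.e. on }\mathcal B.\tag{11}$$

A general shrinker $G$ is the $L^2(F)$ limit of polynomials $G_n$ that are uniformly bounded above, and away from zero, on $[0,\|s\|]$. Then $Q_n-Q=Q_n(G-G_n)(s)Q\to0$ in $L^2$, with bounded operator norms. By continuity of $\mathcal H$, (11) holds for $G$. The choice $G=1/(tg)$ gives $q=tgk_t$ and $Gq=k_t$, which proves (10).

*(b)* Let $K=K_y$ and let $f$ be a continuous function of $r$. We take $W=KfQK$ in (8) and write $G$ for $G(s)$. Since $K[r^{-1},s]K=Kr^{-1}-r^{-1}K$, the left-hand side is
$$\tau(Kr^{-1}fQ)-\tau(Kf)+\tau(KfQG).$$
The right-hand side is $c\,(\tau\otimes\tau)(\delta W)$, where the derivation $\delta$ vanishes on functions of $r$ and sends $\varphi(s)$ to $\varphi(s)\otimes1-1\otimes\varphi(s)$. The contributions of the two factors $K$ cancel. The factor $Q$ contributes $c\,\tau(KfQ)\tau(GQK)-c\,\tau(KfQG)\tau(QK)$. Hence
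$$\tau(Kf)=\big(1+c\tau(QK)\big)\tau(KfQG)+\tau\big(K\,(r^{-1}-c\tau(GQK))\,fQ\big).\tag{12}$$
This extends to all shrinkers $G$ by the same approximation.

For $G=1/(tg)$, we have $1+c\tau(QK)=U_t(y)=0$ and $-c\tau(GQK)=\kappa$. Choosing $f=(r^{-1}+\kappa)^{-1}$ in (12) gives $\tau(Kf)=\tau(KQ)=-1/c$. Put $u=u(y)$ and $v=1/\kappa$. By (9) and Lemma 1, the last equality becomes
$$cuv\int\frac{\gamma\,d\mu(\gamma)}{(\gamma+u)(\gamma+v)}=y.\tag{13}$$
By (4), $\Delta=0$ and $Z(v)=y$. Since $Z'(u)<0$, we have $v\neq u$, so $v=v(y)$.

*(c)* Near $t=0$ we have $k_t=\sum_n(-t)^nE(T_g^n)$. Equation (10) expresses $\lambda(1-k_t)$ as $t$ times a quadratic expression in $k_t$. It thus gives the $n$th coefficient on $\mathcal B$ in terms of the lower ones, which suffices when $c<1$.

When $c>1$ we also need $k_t(0)$. For small $t$, the implicit function theorem provides an analytic solution $y_t=O(t)$ of
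$$y\Big(1+ct\int_{\mathcal B}\frac{gk_t\rho\,d\lambda}{\lambda-y}\Big)=t(c-1)g(0)k_t(0).$$
For small $t>0$ this is a zero of $U_t$ in $(0,\lambda_*)$. The corresponding $\kappa_t$ satisfies
$$y_t\kappa_t=(c-1)k_t(0)-cy_t\int_{\mathcal B}\frac{k_t\rho\,d\lambda}{\lambda-y_t}\longrightarrow c-1>0 .$$
The $n$th coefficients of $y_t$ and of $v_t=1/\kappa_t$ involve only coefficients of $k_t$ of order below $n$. By (b), $Z(v_t)=y_t$, that is,
$$(c-1)k_t(0)=c\int\frac{\gamma\,d\mu(\gamma)}{\gamma+v_t}-1+cy_t\int_{\mathcal B}\frac{k_t\rho\,d\lambda}{\lambda-y_t}.$$
This completes the recursion. Integration against $F$ gives the moments of $T_g$.

Finally, convergence of the eigenvalue distribution follows from (6) when $g$ is continuous. If $g$ is continuous only on $\mathcal B$, approximate it boundedly in $L^2(F)$ by continuous shrinkers and use (2). This suffices because each moment is $\|\cdot\|_2$-Lipschitz in $g(\hat{\mathbf R})$ on norm-bounded sets. ∎

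## IV. Asymptotically Optimal Shrinkage

We first identify the limit of the oracle. Let
$$h_\nu(x)=x\ell_\nu'(x)=\int\frac{x-1}{1-\alpha+\alpha x}\,d\nu(\alpha).$$

**Proposition 1.** *The functional $g\mapsto\tau(\ell_\nu(T_g))$ has a minimizer $g_\nu$ among shrinkers, unique up to $F$-null sets. It takes values in $[\gamma_-,\gamma_+]$ and is characterized by*
$$E\big(h_\nu(T_{g_\nu})\big)=0.\tag{14}$$
*Almost surely, $d_\nu(\mathbf A^{\rm or}_\nu)$ converges to the minimum value. If $g_\nu$ is continuous on $\mathcal B$, then also $\|\mathbf A_\nu^{\rm or}-g_\nu(\hat{\mathbf R})\|_2\to0$ almost surely.*

*Proof:* See Appendix C. ∎

For a single order $\alpha$, condition (14) prescribes $k_t$ at one value of $t$. We can then read (10) as an equation for $g$, and this equation is linear.

To state its solution, define on $\mathcal B$
$$V_\alpha(\lambda)=1-c+(2-\alpha)c\lambda\,\mathcal H[1](\lambda)+\mathrm j\pi\alpha c\lambda\rho(\lambda),\qquad\theta_\alpha=\arg V_\alpha\in(0,\pi).\tag{15}$$
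With $A$ and $\alpha_*$ as in (3), set
$$y_\alpha=\begin{cases}0,&c<1,\\A^{-1}(\alpha),&c>1,\ \alpha<\alpha_*,\\\lambda_*,&c>1,\ \alpha\ge\alpha_*.\end{cases}\tag{16}$$

**Theorem 2.** *Assume* **(As1)**–**(As3)** *and let $\alpha\in(0,1)$. The optimal shrinker is*
$$\boxed{\,g_\alpha(\lambda)=\frac{\lambda-y_\alpha}{|V_\alpha(\lambda)|}\exp\Big(\frac1\pi\,\mathrm{p.v.}\!\int_{\mathcal B}\frac{\theta_\alpha(x)}{x-\lambda}\,dx\Big),\qquad\lambda\in\mathcal B.\,}\tag{17}$$
*When $c>1$, its value on the kernel of the SCM is*
$$g_\alpha(0)=\frac{y_\alpha}{\alpha(c-1)}\exp\Big(\frac1\pi\int_{\mathcal B}\frac{\theta_\alpha(x)}x\,dx\Big).\tag{18}$$
*At other points it may take any values in $[\gamma_-,\gamma_+]$. Almost surely, $\|\mathbf A_\alpha^{\rm or}-g_\alpha(\hat{\mathbf R})\|_2\to0$, and the loss $d_\alpha$ of both matrices converges to $\Lambda(\alpha)/(\alpha(1-\alpha))$, where*
$$\Lambda(\alpha)=\int_0^\alpha\Big(\int\log\gamma\,d\mu-\int\log g_\beta\,dF\Big)d\beta.\tag{19}$$
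*In the oversampled regime,*
$$\Lambda(\alpha)=\alpha\,\frac{1-c}c\log(1-c)+\frac1{\pi c}\int_{\mathcal B}\operatorname{Im}\big(V_\alpha\log V_\alpha\big)\frac{d\lambda}\lambda.\tag{20}$$

*Proof:* Let $g$ be the minimizer given by Proposition 1.

*Step 1: the linear equation.* Since $\alpha h_\alpha(x)=1-(1-\alpha+\alpha x)^{-1}$, condition (14) says that $k_t=1-\alpha$ at $t=\alpha/(1-\alpha)$. Equation (10) becomes
$$\lambda\big(1-c\alpha\,\mathcal H[g]\big)=g\,\big(1-c+(2-\alpha)c\lambda\,\mathcal H[1]\big).\tag{21}$$
For this $t$, the function $U=U_t=1+c\alpha\int g\,(\lambda-z)^{-1}dF$ maps $\mathbb C^+$ into $\mathbb C^+$. Its boundary values are real almost everywhere outside $\mathcal B$. By (21),
$$U(\lambda+\mathrm j0)=\frac{g(\lambda)}\lambda\,V_\alpha(\lambda)\quad\text{a.e. on }\mathcal B.\tag{22}$$
Hence the boundary argument of $U$ is $\theta_\alpha$ on $\mathcal B$. It is zero on $(-\infty,0)$, where $U>0$. It remains to find it on $(0,\infty)\setminus\mathcal B$.

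*Step 2: the argument outside $\mathcal B$.* By (1), the function $z/\omega-1$ is bounded on $\mathbb C^+$ and belongs to the Hardy space $H^2$. When $c>1$, the function $1/\omega=-c\int\rho\,(\lambda-z)^{-1}d\lambda$ also belongs to $H^2$. Now $U-1$ is an $H^2$ function plus, when $c>1$, a multiple of $1/z$. Therefore $Uz/\omega-1\in H^2$.

On $\mathcal B$ we have
$$V_\alpha=(1-\alpha)V_0+\alpha\lambda/\bar\omega,\tag{23}$$
where $V_0>0$ is the quantity in (5). By (22), the boundary values of $Uz/\omega$ on $\mathcal B$ have imaginary part $(1-\alpha)gV_0\operatorname{Im}(1/\omega)<0$. Elsewhere they are real. The Poisson formula gives $\operatorname{Im}(Uz/\omega)\le0$ on $\mathbb C^+$. Both $U$ and $\omega/z$ take values in $\mathbb C^+$, so
$$0<\arg U(z)\le\arg\big(\omega(z)/z\big),\qquad z\in\mathbb C^+ .$$
By part 2 of Lemma 1, the boundary argument of $U$ vanishes on $(\lambda_*,\infty)\setminus\mathcal B$.

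If $c<1$, put $y=0$. If $c>1$, then $U$ is real on $(0,\lambda_*)$ and increases strictly from $-\infty$. Let $y$ be its zero in that interval, or $y=\lambda_*$ if there is none. The boundary argument is $\pi$ on $(0,y)$ and $0$ on $(y,\lambda_*)$.

The function $\log U$ has bounded imaginary part and vanishes at infinity, so it is determined by these boundary arguments:
$$U(z)=\Big(1-\frac yz\Big)\exp\Big(\frac1\pi\int_{\mathcal B}\frac{\theta_\alpha(x)}{x-z}\,dx\Big).$$
Taking moduli in (22) gives (17), and comparing residues at zero gives (18), both with $y$ in place of $y_\alpha$.

*Step 3: identification of $y$ when $c>1$.* Suppose first that $y<\lambda_*$, and put $u=u(y)$. By (1), the constant in Theorem 1(b) is
$$\kappa=-c(1-\alpha)m(y)=c(1-\alpha)\frac uy\int\frac{d\mu(\gamma)}{\gamma+u}>0 .$$
Hence $\kappa v(y)=1$. Substituting (13) for $y$ in this relation gives $A(y)=\alpha$. In particular $\alpha<\alpha_*$.

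Suppose now that $y=\lambda_*$. We must rule out $\alpha<\alpha_*$. By (4), $\lambda_*=cu_*^2\int\gamma(\gamma+u_*)^{-2}d\mu$. Together with (5) and (23), this gives
$$V_\alpha(\lambda_*^+)=cu_*(\alpha_*-\alpha)\int\frac{d\mu(\gamma)}{\gamma+u_*}.$$
If $\alpha<\alpha_*$, this limit is positive. By Lemma 1, $\theta_\alpha$ extended by zero is then Hölder continuous near $\lambda_*$, so the principal value in (17) is bounded there. It follows that $g(\lambda)\to0$ as $\lambda\downarrow\lambda_*$, contradicting $g\ge\gamma_-$. Thus $y=y_\alpha$ in all cases.

By part 1 of Lemma 1, $\theta_\alpha$ is smooth on $\mathcal B$. So (17) is continuous on $\mathcal B$, and the convergence statements follow from Proposition 1 and Theorem 1(c).

*Step 4: the minimal loss.* Put $C_\alpha(g)=\alpha(1-\alpha)\tau(\ell_\alpha(T_g))$ and $\Lambda(\alpha)=\min_gC_\alpha(g)$. Each $C_\alpha(g)$ is concave in $\alpha$. Hence $\Lambda$ is concave, and it tends to zero at both ends of $(0,1)$. By (14), one of its supergradients at $\alpha$ is
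$$\partial_\beta C_\beta(g_\alpha)\big|_{\beta=\alpha}=\tau\big(h_\alpha(T_{g_\alpha})\big)-\tau(\log T_{g_\alpha})=\int\log\gamma\,d\mu-\int\log g_\alpha\,dF.\tag{24}$$
The last step uses multiplicativity of the determinant, which passes to the limit by (6). This proves (19).

Now let $c<1$. By (17) and antisymmetry of the Hilbert transform,
$$\int\log g_\alpha\,dF=\int\log\lambda\,dF-\int\rho\log|V_\alpha|\,d\lambda+\frac1\pi\int_{\mathcal B}\theta_\alpha\,\mathcal H[1]\,d\lambda .$$
Since $\partial_\alpha V_\alpha=c\lambda(-\mathcal H[1]+\mathrm j\pi\rho)$, the last term of (20) has derivative $1+\int\log\lambda\,dF-\int\log g_\alpha\,dF$. This term vanishes at $\alpha=0$, because $V_0>0$. The logarithmic moment of the Marchenko–Pastur law gives
$$\int\log\lambda\,dF=\int\log\gamma\,d\mu-1-\frac{1-c}c\log(1-c).$$
Hence (19) and (20) agree. ∎

**Remark 1.** At $\alpha=0$, formula (17) reduces to $\lambda/V_0=1/E(r^{-1})$, the optimal shrinker for Stein's loss [7]. At $\alpha=1$ we have $U=\omega/z$, and it reduces to the Ledoit–Péché shrinker $\lambda/|1-c-c\lambda m(\lambda)|^2=E(r)$ [5].

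Unless $\mu$ is a point mass, neither of these is optimal for any $\alpha\in(0,1)$. Indeed, they satisfy $\tau(T_g)=1$ and $\tau(T_g^{-1})=1$, respectively. By strict Jensen inequalities, either condition is compatible with $\tau((1-\alpha+\alpha T_g)^{-1})=1$ only if $T_g=1$. In that case the free nonscalar elements $r$ and $w$ would commute, which is impossible.

We now particularize the results to three distances.

### A. Bhattacharyya distance

The optimal shrinker is given by (17)–(18) with $\alpha=\frac12$, that is, with
$$V_{1/2}=1-c+\tfrac32c\lambda\mathcal H[1]+\tfrac12\mathrm j\pi c\lambda\rho .$$
The minimal distance per dimension converges to $\Lambda(\frac12)$ for complex Gaussian laws, and to $\Lambda(\frac12)/2$ for real ones.

The spiked model offers a formal check, although finitely many spikes do not affect our normalized loss. For $\mu=\delta_1$ we have $g_\alpha=1$ on $\mathcal B$. A spike $\gamma>1+\sqrt c$ produces an outlier at $\lambda=\zeta(\gamma)$, where $c\lambda\mathcal H[1]=c\gamma/(\gamma-1)$. Evaluating (21) there with $\alpha=\frac12$ gives
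$$g=\frac{\gamma\,(2\gamma-2+c)}{2\gamma-2+2c+c\gamma},$$
which is the optimal shrinker of [12] for the Matusita affinity.

### B. Chernoff information

The best exponent of the Bayes error in testing $p_{\mathbf A}$ against $p_{\mathbf R}$ is proportional to $d_{\rm Ch}(\mathbf A)=\max_\alpha\alpha(1-\alpha)d_\alpha(\mathbf A)$. The optimal order for this loss is the one that reproduces the true determinant.

**Corollary 1.** *There is an $\alpha_0\in(0,1)$ with $\int\log g_{\alpha_0}dF=\int\log\gamma\,d\mu$. Almost surely, $d_{\rm Ch}(g_{\alpha_0}(\hat{\mathbf R}))$ and the infimum of $d_{\rm Ch}$ over the positive definite elements of $\mathcal D_M$ both converge to $\Lambda(\alpha_0)$.*

*Proof:* By the strong convexity (28), the map $\alpha\mapsto\log g_\alpha$ is continuous into $L^2(F)$. So (24) is continuous and equals $\Lambda'$. It vanishes at an interior maximizer $\alpha_0$ of $\Lambda$.

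The concave function $\beta\mapsto C_\beta(g_{\alpha_0})$ is then maximal at $\alpha_0$. Theorem 1(c) gives $d_{\rm Ch}(g_{\alpha_0}(\hat{\mathbf R}))\to\Lambda(\alpha_0)$. Conversely, $d_{\rm Ch}\ge\alpha_0(1-\alpha_0)d_{\alpha_0}$, and the minimum of the latter converges to $\Lambda(\alpha_0)$. ∎

### C. Riemannian distance

For uniform $\nu$ we have $h_\nu(x)=\log x$ and $\ell_\nu(x)=\frac12\log^2x$. Thus $2Md_\nu$ is the squared affine-invariant distance. Since $\log x=\int_0^\infty\big(\frac1{1+t}-\frac1{1+tx}\big)\frac{dt}t$, Proposition 1 shows that the optimal shrinker is the unique $g$ for which
$$\int_0^\infty\Big(k_t-\frac1{1+t}\Big)\frac{dt}t=0\qquad F\text{-a.e.},$$
where $k_t$ is determined by Theorem 1. The limiting oracle loss is at least $\int_0^1\Lambda(\alpha)/(\alpha(1-\alpha))\,d\alpha$. We do not have a closed form for this shrinker.

## V. Consistent Estimation of the Oracle

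Suppose that bounds $\gamma_\pm$ as in **(As2)** are known; they may be arbitrarily loose. Let $\hat\mu$ be an estimator supported on $[\gamma_-,\gamma_+]$ that converges weakly to $\mu$ almost surely.

Such estimators exist. The map $(c,\mu)\mapsto F$ is continuous, and by (1) it is injective in $\mu$. By compactness, it suffices to minimize over $\mu'$ the Lévy distance between the sample spectrum and the law associated with $(M/N,\mu')$. Practical spectrum estimators are given in [6], [24].

Define $\hat g_\alpha$ by (15)–(18), with $(c,\mu)$ replaced by $(M/N,\hat\mu)$, and clip its values to $[\gamma_-,\gamma_+]$. Where these formulas do not apply, give it any value in that interval.

**Theorem 3.** *Under* **(As1)**–**(As3)**, *with probability one,*
$$\|\hat g_\alpha(\hat{\mathbf R})-\mathbf A^{\rm or}_\alpha\|_2\to0,\qquad d_\alpha\big(\hat g_\alpha(\hat{\mathbf R})\big)-d_\alpha(\mathbf A_\alpha^{\rm or})\to0 .$$

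*Proof:* Hats denote quantities computed from $(M/N,\hat\mu)$. We extend $\theta_\alpha$ and $\hat\theta_\alpha$ by zero outside $\mathcal B$ and $\hat{\mathcal B}$.

We have $\hat\zeta\to\zeta$ locally uniformly outside $[\gamma_-,\gamma_+]$. Strict concavity of $Z$ and strict monotonicity of $A$ then give $\hat\lambda_*\to\lambda_*$ and $\hat y_\alpha\to y_\alpha$. By part 1 of Lemma 1 and the implicit function theorem, every compact subset of $\mathcal B$ eventually lies in $\hat{\mathcal B}$. On such a set, $\hat\omega$, $\hat V_\alpha$ and $\hat\theta_\alpha$ converge uniformly, together with their derivatives.

We next show that $\hat\theta_\alpha(\lambda)\to0$ at every positive $\lambda\notin\mathcal B\cup\{\lambda_*\}$. If $\lambda<\lambda_*$, then eventually $\lambda\notin\hat{\mathcal B}$. If $\lambda>\lambda_*$, consider a subsequence along which $\lambda\in\hat{\mathcal B}$. The points $\hat\omega(\lambda)$ are bounded, because $\hat\zeta(\omega)\sim\omega$ at infinity uniformly in $M$. A limit point in $\mathbb C^+$ would imply $\lambda\in\mathcal B$, and one in $(-\infty,0]$ would imply $\lambda\le\lambda_*$. All limit points are therefore positive, and (23) gives $\hat\theta_\alpha(\lambda)\le\arg\hat\omega(\lambda)\to0$.

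The functions $\hat\theta_\alpha$ are bounded by $\pi$ and eventually supported in a fixed compact subset of $(0,\infty)$. In (17), we use convergence of derivatives near the singularity and dominated convergence away from it. This shows that $\hat g_\alpha\to g_\alpha$ locally uniformly on $\mathcal B$. When $c>1$, (18) likewise gives $\hat g_\alpha(0)\to g_\alpha(0)$.

By (2), $\|\hat g_\alpha(\hat{\mathbf R})-g_\alpha(\hat{\mathbf R})\|_2\to0$. The result follows from Theorem 2 and the Lipschitz continuity of the loss given by (27). ∎

## VI. Conclusion

The optimal eigenvalue shrinker for the Bhattacharyya distance and all Rényi divergences of order in $(0,1)$ has been obtained in closed form, together with its loss and an estimator that attains it. The results hold for general population spectra, for real or complex observations with four moments, and in both sampling regimes. They rest on a closed system of equations for the spectrum of a shrinkage estimator relative to the true covariance. Convergence rates, the case $c=1$ and a closed form for the Riemannian distance are not addressed.

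## Appendix A: Proof of Lemma 1

Let $\Gamma(\omega)=c\int\gamma^2|\gamma-\omega|^{-2}d\mu$. Then $\operatorname{Im}\zeta(\omega)=(1-\Gamma(\omega))\operatorname{Im}\omega$. A solution $\omega\in\mathbb C^+$ of $\zeta(\omega)=\lambda$ therefore has $\Gamma(\omega)=1$, and
$$\operatorname{Re}\zeta'(\omega)=2c(\operatorname{Im}\omega)^2\int\frac{\gamma^2\,d\mu(\gamma)}{|\gamma-\omega|^4}>0 .$$
By uniqueness in $\mathbb C^+$, the local inverse of $\zeta$ coincides with $\omega(\cdot)$, so $\omega=\omega(\lambda)$. By (1), $\operatorname{Im}\omega(\lambda)>0$ exactly when $\rho(\lambda)>0$. Using $\Gamma=1$, the left-hand side of (5) equals
$$2\operatorname{Re}\frac\lambda\omega-1+c=\Gamma+c-2c\operatorname{Re}\int\frac{\gamma\,d\mu}{\gamma-\omega}=c\int\Big|\frac\gamma{\gamma-\omega}-1\Big|^2d\mu .$$
This proves part 1.

If $\lambda>0$ and $\lambda\notin\mathcal B$, then $\omega(\lambda)$ is real and nonzero by (1). If it is negative, then $\lambda=Z(-\omega(\lambda))\le\lambda_*$. This proves part 2.

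Let $c>1$ and $y\in(0,\lambda_*)$. Since $\zeta'(-u(y))>0$, the local inverse of $\zeta$ at $-u(y)$ preserves the upper half-plane. Hence $\omega(y)=-u(y)$, and by continuity $\omega(\lambda_*)=-u_*<0$. Part 2 then forces $\omega$ to be nonreal immediately to the right of $\lambda_*$. Since $Z''(u_*)<0$, it is an analytic function of $\sqrt{\lambda-\lambda_*}$ there.

Finally, $A(y)$ is the mean of $v/(\gamma+v)$ under the probability measure proportional to $d\mu/(\gamma+u)$. As $y$ grows, $v$ increases from zero, which strictly increases the integrand. Meanwhile $u$ decreases, which reweights the measure by a decreasing function of $\gamma$. The integrand also decreases in $\gamma$, so this reweighting cannot lower the mean. ∎

## Appendix B: Diagonal Entries in the Sample Eigenbasis

The oracle may treat neighboring sample eigenvalues differently. The next lemma is used to show that it gains nothing by doing so. Let $\Pi_M$ be the orthogonal projection onto $\mathcal D_M$.

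**Lemma 3.** *Almost surely, for every polynomial $b$,*
$$\limsup_M\|\Pi_Mb(\mathbf R,\hat{\mathbf R})\|_2\le\|E(b)\|_2 .$$

*Proof:* Left and right multiplication by $s$ are commuting self-adjoint operators on $L^2(\mathcal M)$. Let $E'$ be their joint spectral projection on the diagonal $\{\lambda=\lambda'\}$. We first show that
$$1_{\mathcal B}(s)E'(b)=1_{\mathcal B}(s)E(b)\quad\text{for all }b\in L^2(\mathcal M).\tag{25}$$

Fix a continuous $\chi$ with compact support in $\mathcal B$. Let $z=x+\mathrm j\eta$, with $x\in\operatorname{supp}\chi$ and $0<\eta\le1$. The multiplier $\frac\eta\pi\int\chi(x)(\lambda-z)^{-1}(\lambda'-\bar z)^{-1}dx$ is bounded by $\sup|\chi|$, and it tends to $\chi(\lambda)1_{\lambda=\lambda'}$ as $\eta\downarrow0$. Therefore
$$\frac\eta\pi\int\chi(x)K_zbK_z^*\,dx\to\chi(s)E'(b)\quad\text{in }L^2.\tag{26}$$

For these $z$, $\operatorname{Im}\omega$ is bounded below. So $L_z$ is bounded and converges uniformly as $\eta\downarrow0$. Since $sK_z=1+zK_z$, induction on the degree in (9) shows that $\tau(K_zB)$ is bounded for every word $B$. The bound depends only on $\chi$, the degree and the norms of the coefficients. By conjugation, the same holds for $\tau(K_z^*B)$.

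Let $a$ be a word and $b$ a polynomial. Apply (9) to $B=bK_z^*a$, for which
$$\partial B=\sum b'\otimes b''K_z^*a-bK_z^*\otimes K_z^*a+\sum bK_z^*a'\otimes a''.$$
The terms with at most one resolvent in each trace are bounded. We are left with
$$\tau(K_zbK_z^*a)+c\sum\tau(sK_zbK_z^*a')\,\tau(a''rL_z)=c\,\tau(sK_zbK_z^*)\,\tau(K_z^*arL_z)+O(1).$$
On the right, the second trace is bounded independently of $b$, and the first equals $\int\lambda|\lambda-z|^{-2}E(b)\,dF$. We multiply by $\eta\chi(x)/\pi$, integrate in $x$ and use (26). This gives
$$\Big|\tau\big(\chi(s)E'(b)a\big)+c\sum\tau\big(\chi_{a''}(s)E'(b)a'\big)\Big|\le C_{\chi,a}\|E(b)\|_2,$$
where $\chi_{a''}(x)=x\chi(x)\tau(a''rL_x)$ is again continuous with compact support in $\mathcal B$.

Both sides are $L^2$-continuous in $b$, so the inequality holds for all $b\in L^2(\mathcal M)$. If $E(b)=0$, induction on the degree of $a$ gives $\tau(\chi(s)E'(b)a)=0$ for all $a$ and $\chi$. Hence $1_{\mathcal B}(s)E'(b)=0$. Applying this to $b-E(b)$ proves (25).

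Now let $b$ be a polynomial and $\mathbf B=b(\mathbf R,\hat{\mathbf R})$. Fix $0<\epsilon<\gamma_-(1-\sqrt c)^2$, and choose continuous functions $\varphi_n$ decreasing to the indicator of $\{\lambda=\lambda'\ge\epsilon\}$. For large $M$,
$$\frac1M\sum_{\lambda_i>0}|\mathbf u_i^H\mathbf B\mathbf u_i|^2\le\frac1M\sum_{i,k}\varphi_n(\lambda_i,\lambda_k)|\mathbf u_i^H\mathbf B\mathbf u_k|^2 .$$
By (6) and polynomial approximation, the right-hand side converges to the integral of $\varphi_n$ against the joint spectral measure of $b$. As $n\to\infty$, this integral decreases to $\|1_{\mathcal B}(s)E'(b)\|_2^2$, which equals $\int_{\mathcal B}|E(b)|^2dF$ by (25).

When $c>1$, let $\mathbf P$ be the projector onto the kernel of $\hat{\mathbf R}$. For large $M$ it is a fixed continuous function of $\hat{\mathbf R}$. Its contribution to $\|\Pi_M\mathbf B\|_2^2$ is therefore
$$\frac{|\operatorname{tr}\mathbf P\mathbf B|^2}{M\operatorname{tr}\mathbf P}\to(1-1/c)\,|E(b)(0)|^2 .$$
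Adding the two contributions proves the lemma. ∎

## Appendix C: Proof of Proposition 1

We first establish a quantitative form of the known geodesic convexity of these losses (see [3] for $\alpha=\frac12$). The argument applies equally to $\mathcal D_M$, with the normalized trace, and to the bounded functions of $s$.

For self-adjoint $\xi,\psi$ in the commutative algebra, put $T=e^{\xi/2}r^{-1}e^{\xi/2}$, $J_\alpha=(1-\alpha+\alpha T)^{-1}$ and $\mathcal L(\xi)=\tau(\ell_\nu(T))$. The derivative of $T$ in the direction $\psi$ is $(\psi T+T\psi)/2$, and $h_\alpha(T)=(1-J_\alpha)/\alpha$. Hence
$$D\mathcal L(\xi)[\psi]=\tau\big(\psi\,h_\nu(T)\big),\qquad D^2\mathcal L(\xi)[\psi,\psi]=\int\tau\big(\psi J_\alpha\psi\,TJ_\alpha\big)\,d\nu(\alpha).\tag{27}$$
So $\mathcal L$ is strictly convex. Let $\mathcal K=\{\xi:\gamma_-\le e^\xi\le\gamma_+\}$. On $\mathcal K$, the functional $\mathcal L$ is Lipschitz for $\|\cdot\|_2$, and both $J_\alpha$ and $TJ_\alpha$ are at least $\gamma_-/\gamma_+$. With $\sigma=(\gamma_-/\gamma_+)^2$, it follows that for $\xi,\xi+\psi\in\mathcal K$,
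$$\mathcal L(\xi+\psi)\ge\mathcal L(\xi)+\tau\big(\psi\,h_\nu(T)\big)+\frac\sigma2\|\psi\|_2^2.\tag{28}$$

Clipping $\xi$ to $\mathcal K$ does not increase $\mathcal L$. To see this, move along the segment from the clipped point to $\xi$, and write its direction as $\psi_+-\psi_-$. At any point $\tilde\xi$ of the segment, $e^{\tilde\xi}\ge\gamma_+$ on the support of $\psi_+$, and $e^{\tilde\xi}\le\gamma_-$ on that of $\psi_-$. Moreover, $e^{\tilde\xi}/\gamma_+\le T\le e^{\tilde\xi}/\gamma_-$, and $h_\nu$ is operator monotone with $h_\nu(1)=0$. Thus
$$\tau(\psi_+h_\nu(T))\ge0\ge\tau(\psi_-h_\nu(T)),$$
and $\mathcal L$ is nondecreasing along the segment.

The set $\mathcal K$ is closed, bounded and convex in $L^2$, so $\mathcal L$ attains its minimum there. By the clipping argument and strict convexity, this is the unique global minimizer. By (27), it is characterized by a vanishing gradient, which in the limiting algebra is (14).

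It remains to compare the matrix problem with its limit. Choose continuous $g_n$, with values in $[\gamma_-,\gamma_+]$, that converge to $g_\nu$ in $L^2(F)$. Then
$$\tau(\ell_\nu(T_{g_n}))\to\tau(\ell_\nu(T_{g_\nu})),\qquad\epsilon_n:=\|E(h_\nu(T_{g_n}))\|_2\to0 .$$
Put $\mathbf A_n=g_n(\hat{\mathbf R})$ and $\mathbf B_n=h_\nu(\mathbf A_n^{1/2}\mathbf R^{-1}\mathbf A_n^{1/2})$. For fixed $n$, the matrix $\mathbf B_n$ can be approximated in norm by polynomials, uniformly for large $M$. Lemma 3 therefore gives $\limsup_M\|\Pi_M\mathbf B_n\|_2\le\epsilon_n$.

We apply (28) with $\xi=\log\mathbf A_n$ and $\psi=\log\mathbf A_\nu^{\rm or}-\log\mathbf A_n\in\mathcal D_M$:
$$0\ge d_\nu(\mathbf A_\nu^{\rm or})-d_\nu(\mathbf A_n)\ge-\|\Pi_M\mathbf B_n\|_2\|\psi\|_2+\frac\sigma2\|\psi\|_2^2 .$$
Consequently,
$$\limsup_M\|\psi\|_2\le\frac{2\epsilon_n}\sigma,\qquad\limsup_M\big|d_\nu(\mathbf A_\nu^{\rm or})-d_\nu(\mathbf A_n)\big|\le\frac{\epsilon_n^2}{2\sigma}.$$
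By (6), $d_\nu(\mathbf A_n)\to\tau(\ell_\nu(T_{g_n}))$. Letting $n\to\infty$ proves convergence of the oracle loss.

If $g_\nu$ is continuous on $\mathcal B$, then (2) gives $\|\mathbf A_n-g_\nu(\hat{\mathbf R})\|_2\to\|g_n-g_\nu\|_{L^2(F)}$. Together with the bound on $\psi$, this proves the last assertion. ∎

## References

[1] T. Kailath, "The divergence and Bhattacharyya distance measures in signal selection," *IEEE Trans. Commun. Technol.*, vol. 15, 1967.

[2] Z. Chebbi and M. Moakher, "Means of Hermitian positive-definite matrices based on the log-determinant α-divergence function," *Linear Algebra Appl.*, vol. 436, 2012.

[3] S. Sra, "Positive definite matrices and the S-divergence," *Proc. Amer. Math. Soc.*, vol. 144, 2016.

[4] C. Stein, "Lectures on the theory of estimation of many parameters," *J. Soviet Math.*, vol. 34, 1986.

[5] O. Ledoit and S. Péché, "Eigenvectors of some large sample covariance matrix ensembles," *Probab. Theory Related Fields*, vol. 151, 2011.

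[6] O. Ledoit and M. Wolf, "Spectrum estimation: A unified framework for covariance matrix estimation and PCA in large dimensions," *J. Multivariate Anal.*, vol. 139, 2015.

[7] O. Ledoit and M. Wolf, "Optimal estimation of a large-dimensional covariance matrix under Stein's loss," *Bernoulli*, vol. 24, 2018.

[8] O. Ledoit and M. Wolf, "Shrinkage estimation of large covariance matrices: Keep it simple, statistician?" *J. Multivariate Anal.*, vol. 186, 2021.

[9] J. Bun, R. Allez, J.-P. Bouchaud, and M. Potters, "Rotational invariant estimator for general noisy matrices," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[10] T. Bodnar, A. Derumigny, and N. Parolya, "Higher-order nonlinear shrinkage estimation of large-dimensional covariance and precision matrices," arXiv:2612.04254, 2026.

[11] W. Li, Z. Li, and Q. Wang, "On eigenvector statistics of large-dimensional sample covariance matrices with applications," arXiv:2610.12928, 2026.

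[12] D. Donoho, M. Gavish, and I. Johnstone, "Optimal shrinkage of eigenvalues in the spiked covariance model," *Ann. Statist.*, vol. 46, 2018.

[13] M. Tiomoko, F. Bouchard, G. Ginolhac, and R. Couillet, "Random matrix improved covariance estimation for a large class of metrics," in *Proc. ICML*, 2019.

[14] L. R. Haff, "An identity for the Wishart distribution with applications," *J. Multivariate Anal.*, vol. 9, 1979.

[15] D. Voiculescu, "The analogues of entropy and of Fisher's information measure in free probability theory," Part V, *Invent. Math.*, vol. 132, 1998; Part VI, *Adv. Math.*, vol. 146, 1999.

[16] B. Eynard and N. Orantin, "Mixed correlation functions in the 2-matrix model, and the Bethe ansatz," *J. High Energy Phys.*, no. 8, 2005.

[17] N. I. Muskhelishvili, *Singular Integral Equations*. Noordhoff, 1953.

[18] G. Cipolloni, L. Erdős, and D. Schröder, "Eigenstate thermalization hypothesis for Wigner matrices," *Commun. Math. Phys.*, vol. 388, 2021.

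[19] J. W. Silverstein, "Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices," *J. Multivariate Anal.*, vol. 55, 1995.

[20] J. W. Silverstein and S.-I. Choi, "Analysis of the limiting spectral distribution of large dimensional random matrices," *J. Multivariate Anal.*, vol. 54, 1995.

[21] X. Mestre, "On the asymptotic behavior of the sample estimates of eigenvalues and eigenvectors of covariance matrices," *IEEE Trans. Signal Process.*, vol. 56, 2008.

[22] Z. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. Springer, 2010.

[23] G. W. Anderson, A. Guionnet, and O. Zeitouni, *An Introduction to Random Matrices*. Cambridge Univ. Press, 2010.

[24] N. El Karoui, "Spectrum estimation for large dimensional covariance matrices using random matrix theory," *Ann. Statist.*, vol. 36, 2008.
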